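\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}
\title{Covering $r$-graphs of sublinear degree by perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $r$-graph is an $r$-regular graph in which at least $r$ edges leave every odd set of vertices. Let $\tau(G)$ be the least number of perfect matchings whose union is $E(G)$. The generalized Berge conjecture asserts that $\tau(G)\le 2r-1$ for all $r$-graphs. Recent work confirms it for simple graphs whose degree exceeds a certain constant fraction of their order. We prove two results.

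1. Every simple $r$-graph of order $2n$ satisfies $\tau(G)\le r+O((n/r+\log n)\log\log n)$. Hence the conjecture holds for $r\ge C\sqrt{n\log\log n}$, and $\tau(G)=(1+o(1))r$ when $r/\sqrt{n\log\log n}\to\infty$.

2. For all $r\ge3$ and $1\le t\le r/2$, some simple $r$-graph of order $2n\le 24tr$ has $\tau(G)\ge r+t$. Hence the term $n/r$ is necessary.

The upper bound extends to multigraphs. Its proof uses tight odd cuts, necklace splitting and a matrix martingale.
\end{abstract}
\maketitle

\section{Introduction}
Graphs are finite and loopless, and may have parallel edges unless they are called simple. We write $\mu(G)$ for the largest number of edges joining two vertices of $G$, and $\partial(X)$ for the set of edges leaving a vertex set $X$. Logarithms are natural. An \emph{$r$-graph} is an $r$-regular graph with $|\partial(X)|\ge r$ whenever $|X|$ is odd. Every edge of an $r$-graph $G$ lies in a perfect matching \cite{Sey}, so we may define $\tau(G)$ as the least number of perfect matchings covering $E(G)$. Clearly $\tau(G)\ge r$.

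The following conjectures are due to Seymour \cite{Sey} and Mazzuoccolo \cite{Maz}, respectively. Their equivalence was proved in \cite{Maz}.

\begin{conjecture}[Generalized Berge--Fulkerson Conjecture]
Every $r$-graph has a list of $2r$ perfect matchings covering each edge exactly twice.
\end{conjecture}

\begin{conjecture}[Generalized Berge Conjecture]\label{GB}
Every $r$-graph $G$ satisfies $\tau(G)\le 2r-1$.
\end{conjecture}

For an arbitrary $r$-graph of order $2n$, a greedy application of Edmonds's theorem \cite{Edm} gives $\tau(G)=O(r\log 2n)$. Much more is known for dense simple graphs. For $r\ge n$ and large $n$, the proof of the 1-factorization conjecture by Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} gives $\tau(G)=r$. Lai, Li and Yan obtained bounds valid for all $n$.

\begin{theorem}[\cite{LLY}]\label{thm:LLY}
A simple $r$-graph $G$ of order $2n$ satisfies $\tau(G)\le2r-1$ if $r\ge n$, and $\tau(G)\le 4r$ if $r\ge 2n/3$.
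\end{theorem}

For large $n$, both bounds were improved by Chen, Folz and Shan in their work on the overfull conjecture.

\begin{theorem}[\cite{CFS}]\label{thm:CFS}
If $n$ is sufficiently large and $r\ge2\lfloor n/5\rfloor$, then every simple $r$-graph $G$ of order $2n$ satisfies $\tau(G)=r$.
\end{theorem}

They also derive the two conjectures in a range where they can split off $r-3$ disjoint perfect matchings \cite[Section 12.3]{CFS}. Such a decomposition can already fail when $r>n/42$ (see Remark \ref{rem:disjoint}).

Our main result reaches degrees close to $\sqrt n$.

\begin{theorem}\label{main-1}
There is an absolute constant $C$ such that every $r$-graph $G$ of order $2n\ge6$ satisfies
\[
\tau(G)\le r+C\left(\frac{\mu(G)\,n}{r}+\log n\right)\log\log n .
\]
\end{theorem}

\begin{corollary}\label{cor}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every simple $r$-graph $G$ of order $2n\ge 6$ with $r\ge C_\varepsilon\sqrt{n\log\log n}$ satisfies $\tau(G)\le(1+\varepsilon)r$. In particular, Conjecture \ref{GB} holds for simple $r$-graphs with $r\ge C_{1/2}\sqrt{n\log\log n}$.
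\end{corollary}

\begin{remark}
For large $n$, Corollary \ref{cor} strengthens both conclusions of Theorem \ref{thm:LLY} and lowers the required degree from linear to $n^{1/2+o(1)}$. Since $\mu(G)\le r$, Theorem \ref{main-1} also gives $\tau(G)\le r+O(n\log\log n)$ for all $r$-graphs. Our constants are large, so Theorem \ref{thm:LLY} is not superseded for small $n$. Theorem \ref{thm:CFS} remains more precise in its own range.
\end{remark}

\begin{theorem}\label{main-2}
For all integers $r\ge3$ and $1\le t\le r/2$, there is a simple $r$-graph $G$ of order $2n$, where $n=(5t+1)(2r-1)$, such that $\tau(G)\ge r+t\ge r+n/(12r)$.
\end{theorem}

\begin{remark}
Thus, for simple graphs with $\sqrt n\le r\le n/\log n$, the error term in Theorem \ref{main-1} has the right order up to the factor $\log\log n$. Taking $t=\lfloor r/2\rfloor$ shows that $\tau(G)=(1+o(1))r$ can fail when $r=\Theta(\sqrt n)$. We do not know whether the factor $\log\log n$ is needed.
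\end{remark}

Here is an outline of the proof of Theorem \ref{main-1}. We give every edge weight $1$ and subtract random perfect matchings one at a time. If an odd cut prevents a full subtraction, we keep that cut tight from then on. A spectral argument shows that this happens only $O(k)$ times, where $k\approx\mu(G)n/r+\log n$. Each incomplete subtraction leaves many edges of small weight. We round all but $O(k)$ of them, and spread the error thinly over the other edges. The process continues until the degree is $O(k)$. We then restart it $O(\log\log n)$ times, each time doubling the weight of the uncovered edges at a cost of $O(k)$ matchings.

Several ingredients come from earlier work. Subtracting perfect matchings while maintaining a laminar family of tight cuts was used for fractional decompositions by Vazirani \cite{Vaz}. Cutting alternating cycles by a necklace-type theorem appears in the work of Grandoni, Ravi, Singh and Zenklusen \cite{GRSZ} on budgeted matchings. Rounding one binary digit at a time follows Lov\'asz, Spencer and Vesztergombi \cite{LSV}, and the numbers $\ell(e)$ in Lemma \ref{step} are leverage scores, as in \cite{SS}. The construction for Theorem \ref{main-2} uses the Petersen graph with a multiplied perfect matching, as in \cite{Maz,Riz}, and Meredith's extension \cite{Mer}.

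Section 2 sets up the weighted graphs that we maintain. Section 3 contains the lemmas on rounding and on removing one matching. The main results are proved in Section 4.

\section{Preliminaries for Theorem \ref{main-1}}
Fix an $r$-graph $G$ on a set $V$ of $2n\ge6$ vertices, and put
\[
\mu=\mu(G),\qquad k=\lceil \mu n/r+\log n\rceil,\qquad K=80k,\qquad d_0=Lk,
\]
where the integer $L$ is a sufficiently large absolute constant. Until the final count in the proof of Theorem \ref{main-1}, \emph{the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on $L$}.

A \emph{copy} of $e\in E(G)$ is an edge with the same ends, labelled by $e$. A finite set $Y$ of copies is viewed as a graph on $V$, so each perfect matching of $Y$ gives one of $G$. For $x\in\R^Y$ and $Y'\subseteq Y$, let $x(Y')=\sum_{e\in Y'}x(e)$. Characteristic vectors of sets are denoted by $\chi$. For real $d>0$, we call $x$ \emph{$d$-feasible} if $x\ge0$, $x(\partial(v))=d$ for all $v\in V$, and $x(\partial(X))\ge d$ for all odd $X\subseteq V$.

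We use three known theorems. The third is a special case of the matrix Freedman inequality. Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix.

\begin{theorem}[Edmonds \cite{Edm}]\label{Edm}
If $x\in\R^Y$ is $d$-feasible, then there is a random perfect matching $M$ of $Y$ with $\Pr(e\in M)=x(e)/d$ for all $e\in Y$.
\end{theorem}

A perfect matching meets $\partial(X)$ for every odd $X$. So if $X$ is odd and $x(\partial(X))=d$, then this $M$ meets $\partial(X)$ exactly once, with probability one.

\begin{theorem}[Hobby and Rice \cite{HR}]\label{HR}
For integrable real functions $f_1,\dots,f_q$ on a bounded interval, there is a $\{-1,1\}$-valued step function $s$ with at most $q$ sign changes such that $\int sf_i=0$ for all $i$.
\end{theorem}

\begin{theorem}[Tropp \cite{Tro}]\label{Tro}
Let $(\xi_j)$ be a finite martingale difference sequence of symmetric $p\times p$ matrices. Suppose that $\|\xi_j\|\le b_j\le b$ and $\sum_jb_j^2\le\sigma^2$ always hold, where $b_j$ is determined before step $j$. Then, for $t>0$,
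\[
\Pr\Big(\Big\|\sum_j\xi_j\Big\|\ge t\Big)\le 2p\exp\Big(-\frac{t^2}{2\sigma^2+2bt/3}\Big).
\]
\end{theorem}

Let $A(Y)$ be the adjacency matrix of $Y$, let $A(x)$ be its version weighted by $x$, and let $B_Y$ be the unsigned vertex--edge incidence matrix. We often bound the norm of a symmetric matrix by its largest absolute row sum. Put $T=A(E(G))/r$. A set $Z$ of copies is \emph{$d$-good} if it has minimum degree at least $0.95d$ and $\|A(Z)-dT\|\le d/20$.

The entries of $T$ lie in $[0,\mu/r]$ and sum to $2n$, so $\operatorname{tr}T^2\le2k$. Hence the span $\cS\subseteq\R^V$ of the eigenvectors of $T$ with eigenvalue at least $-1/2$ has codimension at most $8k$. If $Z$ is $d$-good, then
\begin{equation}\label{spec}
\|B_Z^{\mathsf T}\varphi\|^2=\sum_{v}\deg_Z(v)\varphi(v)^2+\varphi^{\mathsf T}A(Z)\varphi\ge0.4d\,\|\varphi\|^2\qquad(\varphi\in\cS).
\end{equation}

Fix $v_0\in V$. Two sets \emph{overlap} if they intersect and neither contains the other. A family with no overlapping pair is \emph{laminar}. A \emph{state of degree $d$} is a tuple $(Z,H,x,\cL,F)$ such that:
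\begin{enumerate}
\item[(a)] $Z$ and $H$ are disjoint sets of copies, and $x\in\R^{Z\cup H}$ is $d$-feasible;
\item[(b)] $x\ge1/2$ on $Z$, $x\le1$ on $H$, and $F$ is a subset of $Z$ on which $x=1/2$;
\item[(c)] $\cL$ is a laminar family of odd sets $X\subseteq V\setminus\{v_0\}$ with $|X|\ge3$ and $x(\partial(X))=d$.
\end{enumerate}
Its \emph{rank} and \emph{energy} are
\[
\rho=|\cL|+|F|\qquad\text{and}\qquad\cE=\sum_{e\in Z}(x(e)-1)^2 .
\]
The state is \emph{reduced} if $|H|\le2K$. A \emph{target of degree $d^*>0$} for it is a vector $x^*\in\R^{Z\cup H}$ with $0\le x^*\le 1$ on $H$ and
\begin{equation}\label{target}
x^*(\partial(v))=d^*\ \ (v\in V),\qquad x^*(\partial(X))=d^*\ \ (X\in\cL),\qquad x^*(e)=\tfrac12\ \ (e\in F).
\end{equation}

\begin{lemma}\label{move}
Given a state of degree $d$ and a target $x^*$ of degree $d^*$, put $x_t=(1-t)x+tx^*$ and $d(t)=(1-t)d+td^*$. Then either $(Z,H,x^*,\cL,F)$ is a state of degree $d^*$, or, for some $t\in[0,1)$, replacing $x$ by $x_t$ and adding one new member to $\cL$ or to $F$ gives a state of degree $d(t)$.
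\end{lemma}
\begin{proof}
Let $t\in[0,1]$ be largest such that $x_t\ge1/2$ on $Z$ and $x_t(\partial(X))\ge d(t)$ for every odd $X\subseteq V\setminus\{v_0\}$ that overlaps no member of $\cL$. Then $x_t\ge0$.

Suppose that $x_t$ is not $d(t)$-feasible. Choose an odd $X\subseteq V\setminus\{v_0\}$ with $x_t(\partial(X))<d(t)$ that overlaps as few members of $\cL$ as possible. It overlaps some $Y\in\cL$. One of the pairs $\{X\cap Y,X\cup Y\}$ and $\{X\setminus Y,Y\setminus X\}$ consists of odd sets. The two cuts of this pair have total weight at most $x_t(\partial(X))+x_t(\partial(Y))<2d(t)$. By laminarity, a member of $\cL$ that overlaps either set also overlaps $X$, and $Y$ overlaps neither. This contradicts the choice of $X$.

If $t=1$, we are done. Otherwise one of the inequalities defining $t$ is an equality at $t$ and fails at $1$. By \eqref{target}, it belongs to an edge of $Z\setminus F$ or to a set $X\notin\cL$ with $|X|\ge3$. Add that edge or set.
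\end{proof}

We call this operation \emph{moving towards} $x^*$. In the second case the move is \emph{interrupted}. The next lemma bounds the number of interruptions.

\begin{lemma}\label{rank}
If a state has degree $d\ge d_0$, energy $\cE\le2k$, and $Z$ is $d$-good, then $\rho\le68k$.
\end{lemma}
\begin{proof}
First, $|F|\le4\cE\le8k$. Call a nonempty set $S\subseteq V$ \emph{dense} if $x(\partial(S))\le d|S|/2$. Since $a+(a-1)^2\ge3/4$ for all real $a$, a dense set satisfies
\[
|Z\cap\partial(S)|\le\tfrac43\big(d|S|/2+\cE\big)\le0.7d|S|.
\]
Thus $(\chi^S)^{\mathsf T}A(Z)\chi^S\ge d|S|/4$, and so $\mu|S|^2/r\ge(\chi^S)^{\mathsf T}T\chi^S\ge|S|/5$. Hence $|S|\ge r/(5\mu)$, and any family of disjoint dense sets has at most $10k$ members.

View $\cL$ as a rooted forest under inclusion. Its leaves are disjoint and dense. So at most $20k$ members have a number of children different from one, and at most $20k$ further members are parents of these. Every other member $X$ has a unique child, which has a unique child $X''$. The set $X\setminus X''$ has at least four vertices and cut weight at most $2d$, so it is dense. These sets are disjoint for members $X$ whose depths have the same parity, so there are at most $20k$ such members. Therefore $|\cL|\le60k$.
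\end{proof}

\begin{lemma}\label{deg}
In a reduced state of degree $d\ge d_0$ with $\cE\le2k$, we have $|\deg_Z(v)-d|\le3\sqrt{kd}$ for all $v$, and $\|A(Z)-A(x)\|\le3\sqrt{kd}$.
\end{lemma}
\begin{proof}
As $x\ge1/2$ on $Z$, we have $\deg_Z(v)\le2d$. By the Cauchy--Schwarz inequality,
\[
\sum_{e\in Z\cap\partial(v)}|x(e)-1|+x(H\cap\partial(v))\le\sqrt{2d\cdot2k}+2K\le3\sqrt{kd}.
\]
Both assertions follow.
\end{proof}

\section{Rounding and matching removal lemmas}
For $\theta\in\R^m$, let $\TV(\theta)=\sum_{i<m}|\theta_{i+1}-\theta_i|$.

\begin{lemma}\label{seq}
Let $\theta\in[0,1]^m$, and let $\Lambda:\R^m\to\R^q$ be linear, where $q\ge1$. Then there is $\theta'\in[0,1]^m$ with at most $q$ nonintegral entries such that $\Lambda\theta'=\Lambda\theta$ and $\TV(\theta')\le\TV(\theta)+14q$.
\end{lemma}
\begin{proof}
For $\delta\in\{1,\frac12,\frac14,\dots\}$, call a vector \emph{$\delta$-fine} if all but at most $q$ of its entries are multiples of $\delta$. Suppose that $p$ entries of $\theta$ are not multiples of $\delta$. Let each of them range between the two neighbouring multiples, keeping the other entries and $\Lambda\theta$ fixed. A vertex of this polytope is $\delta$-fine, and passing to it increases $\TV$ by at most $2p\delta$. We call this a \emph{$\delta$-adjustment}.

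Begin with a $\delta$-adjustment for some $\delta\le1/m$, at a cost of at most $2$. It now suffices to turn a $\delta$-fine vector $\theta$, where $\delta\le1/2$, into a $2\delta$-fine vector at a cost of at most $12q\delta$. The total cost is then at most $2+12q\le14q$.

Let $I$ be the set of indices at which $\theta$ is an odd multiple of $\delta$. Represent its members, in order, by consecutive unit intervals, and regard the rows of $\Lambda$ as step functions on these intervals. Take $s$ from Theorem \ref{HR}. Let $\sigma_i$ be the mean of $s$ on the interval of $i\in I$, and put $\sigma_i=0$ for $i\notin I$. Then $\Lambda\sigma=0$, all but at most $q$ indices in $I$ have $\sigma_i=\pm1$, and the sequence $(\sigma_i)_{i\in I}$ has variation at most $2q$.

Both vectors $\theta\pm\delta\sigma$ lie in $[0,1]^m$. The average of their variations is
\[
\sum_{i<m}\max\{|\theta_{i+1}-\theta_i|,\ \delta|\sigma_{i+1}-\sigma_i|\}.
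\]
Compare this with $\TV(\theta)$. The pairs $\{i,i+1\}\subseteq I$ give a total excess of at most $2q\delta$, and pairs disjoint from $I$ give none. A pair with exactly one index in $I$ gives an excess of at most $\delta$. It gives none if the other entry is a multiple of $\delta$, because then $|\theta_{i+1}-\theta_i|\ge\delta$. So at most $2q$ such pairs contribute.

Hence one choice of sign increases $\TV$ by at most $4q\delta$. At most $2q$ entries of the resulting vector are not multiples of $2\delta$, so a $2\delta$-adjustment costs at most $8q\delta$ more.
\end{proof}

A weighted set of copies is \emph{balanced} if it has an orientation in which, at every vertex, the total entering weight and the total leaving weight are both integers.

\begin{lemma}\label{round}
Consider a state of degree $d\ge d_0$ in which $Z$ is $d$-good and $\cE\le3k/2$. Suppose that $H$ is the disjoint union of a set $H_0$ with $|H_0|\le2K$ and a balanced set $H_1$. Then there is a reduced state $(Z',H',x',\cL',F')$ of degree $d$ such that $Z\subseteq Z'$, $Z'\cup H'\subseteq Z\cup H$, and
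\[
\rho\le\rho'\le68k,\qquad \cE'\le\cE+O\big(k(1+\rho'-\rho)/d\big).
\]
\end{lemma}
\begin{proof}
We first change only the weights on $H_1$. Consider the polytope of vectors in $[0,1]^{H_1}$ that agree with $x|_{H_1}$ in the entering and leaving weight at every vertex, and in the weight of $H_1\cap\partial(X)$ for every $X\in\cL$. A vertex of this polytope, extended by $x$, is a target of degree $d$. Move towards it, and repeat with the new state whenever the move is interrupted. The energy does not change, so by Lemma \ref{rank} some target is reached. From now on $x$ denotes this target.

Let $\Gamma$ be the bipartite graph with an edge $u^+v^-$ for each copy in $H_1$ that is oriented from $u$ to $v$ and has weight in $(0,1)$.

\begin{claim}
$E(\Gamma)$ splits into at most $3K$ trails whose inner vertices have degree two in $\Gamma$. The weights of consecutive edges of a trail sum to $1$.
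\end{claim}
\begin{proof}
Since $\Gamma$ is bipartite, its cycle rank is the dimension of the space of real vectors on $E(\Gamma)$ with zero sum at every vertex. We are at a vertex of the polytope, so this dimension is at most $|\cL|\le K$. All weighted degrees of $\Gamma$ are integers. So no vertex has degree one, and the two weights at a vertex of degree two sum to $1$. A component that is a cycle forms one trail. In any other component of cycle rank $a\ge1$, suppressing the vertices of degree two leaves minimum degree at least three, and hence at most $3(a-1)$ edges.
\end{proof}

Regard each member of $H_0$ as one more trail, so that there are at most $5K$ trails. List their edges as $e_1,\dots,e_m$, trail by trail and in order along each trail. Choose signs $s_i=\pm1$ alternating along each trail. Put $\theta^0_i=x(e_i)$ if $s_i=1$, and $\theta_i^0=1-x(e_i)$ otherwise. Then $\theta^0$ is constant on each trail, so $\TV(\theta^0)\le5K$.

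For $\theta\in[0,1]^m$, define $u\in\R^H$ by $u(e_i)=s_i(\theta_i-\theta_i^0)$ and $u=0$ elsewhere, and put $\beta=B_Hu$. A passage of a trail through $v\in V$ along $e_i,e_{i+1}$ contributes $\pm(\theta_{i+1}-\theta_i)$ to $\beta(v)$. There are at most two passages through $v$, one at $v^+$ and one at $v^-$. Each of the at most $10K$ trail ends contributes at most $1$ in absolute value. Let $V_0$ be the set of vertices carrying more than ten ends, so $|V_0|\le K$. If $\beta=0$ on $V_0$, then
\begin{equation}\label{beta}
\|\beta\|^2\le\|\beta\|_\infty\|\beta\|_1\le12\big(\TV(\theta)+10K\big).
\end{equation}

We compensate for $\beta$ on $Z$. By \eqref{spec}, there is a unique $\varphi\in\cS$ with $B_ZB_Z^{\mathsf T}\varphi+\beta\in\cS^\perp$. Put $c=B_Z^{\mathsf T}\varphi$. Then $\|c\|^2=-\langle\varphi,\beta\rangle\le\|c\|\,\|\beta\|/\sqrt{0.4d}$, so
\begin{equation}\label{c}
\|c\|^2\le2.5\|\beta\|^2/d.
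\end{equation}
The vectors $\beta$, $c$ and $x^\theta=x+u+c$ are affine functions of $\theta$. Call $\theta\in[0,1]^m$ \emph{admissible} for the current $\cL$ and $F$ if
\begin{gather*}
B_Zc+\beta=0,\qquad \beta|_{V_0}=0,\qquad \sum_{e\in Z}c(e)(x(e)-1)=0,\\
x^\theta(\partial(X))=d\quad(X\in\cL),\qquad x^\theta(e)=\tfrac12\quad(e\in F).
\end{gather*}
The first condition amounts to $\dim\cS^\perp\le8k$ equations. So while the rank is at most $68k$, there are at most $8k+K+1+68k\le2K$ affine equations in all. The vector $\theta^0$ is admissible. For admissible $\theta$, the vector $x^\theta$ is a target of degree $d$, and by \eqref{beta} and \eqref{c} its energy is
\begin{equation}\label{en}
\cE+\|c\|^2\le\cE+30\big(\TV(\theta)+10K\big)/d .
\end{equation}

Start with $\theta=\theta^0$. Lemma \ref{seq}, with $q=2K$, gives an admissible $\theta'$ with at most $2K$ nonintegral entries. Move towards $x^{\theta'}$. If the move is interrupted, it ends at $x^{\theta''}$ for a convex combination $\theta''$ of $\theta$ and $\theta'$. This $\theta''$ is admissible for the enlarged $\cL$ and $F$, and we repeat from there.

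After the $j$th of these moves, $\TV\le5K+28Kj$ by convexity. If the rank before this move is at most $68k$, then $j\le68k+1$. By \eqref{en}, the energy after it is then at most $3k/2+O(k^2/d)\le2k$, so the rank is still at most $68k$ by Lemma \ref{rank}. Thus the procedure is well defined and reaches a target after $j\le1+\rho'-\rho$ moves, where $\rho'$ is the final rank.

Finally, transfer the copies of weight $1$ from $H$ to $Z$, and delete those of weight $0$. The energy is unchanged and at most $2K$ copies remain in $H$. The bound on $\cE'$ follows from \eqref{en}.
\end{proof}

\begin{lemma}\label{step}
Consider a reduced state of integer degree $d>d_0$ with $\cE\le k$ and $\|A(Z)/d-T\|\le1/30$. Put $\eta=(k/d)^{1/3}$. There are a random perfect matching $M\subseteq Z$ and a random reduced state $(Z',H',x',\cL',F')$, of degree $d'$ and rank $\rho'\le68k$, with the following properties.
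\begin{enumerate}
\item[(i)] Every outcome is of one of two kinds.
\begin{itemize}
\item Regular: $d'=d-1$, $\rho'=\rho$, $Z'=Z\setminus M$ and $H'=H$.
\item Irregular: $d'=d$, $\rho'>\rho$, $Z'\supseteq Z\setminus M$, and $(Z'\cup H')\setminus(Z\cup H)$ is a matching.
\end{itemize}
\item[(ii)] $\|\Ex A(M)-A(Z)/d\|=O(\eta)$.
\item[(iii)] $\Ex[d'\cE']\le d\cE+O(\eta\cE)+O(k)\,\Ex[\rho'-\rho]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $5/d\le\eta\le L^{-1/3}$. By Lemma \ref{deg}, $Z$ is $d$-good, and it remains so after the deletion of any matching. By Lemma \ref{rank}, $\rho\le68k$.

Define $g\in\R^Z$ by $g(e)=x(e)-1$. Let $R\subseteq\R^Z$ be spanned by $g$ and the characteristic vectors of the sets $Z\cap\partial(v)$ for $v\in V$, $Z\cap\partial(X)$ for $X\in\cL$, and $\{e\}$ for $e\in F$. Let $R_1$ be the orthogonal complement of $B_Z^{\mathsf T}\cS$ in $R$. Then $\dim R_1\le8k+\rho+1\le K$. For $e\in Z$, let $\ell(e)$ be the squared norm of the projection of $\chi^{\{e\}}$ onto $R_1$. Thus $\ell(Z)=\dim R_1\le K$, and $f(e)^2\le\ell(e)\|f\|^2$ for $f\in R_1$.

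Let $Y=\{e\in Z:|g(e)|>\eta\}$, so $F\subseteq Y$. On $Y$ we have $x(e)\le2g(e)^2/\eta^2$, and hence $x(Y)\le2k/\eta^2=2\eta d$. On $Z\setminus Y$ we have $x(e)\le1+\eta\le2$. Take the random perfect matching $M$ that Theorem \ref{Edm} gives for $x$, and condition it on the event
\[
M\subseteq Z\setminus Y\quad\text{and}\quad\ell(M)\le\eta .
\]
By Markov's inequality, this event fails with probability at most
\[
2\eta+\frac{2K}{d}+\frac{2K}{\eta d}=O(\eta).
\]
Conditioning therefore changes $\Ex A(M)$ by $O(\eta)$ in norm, and (ii) follows from Lemma \ref{deg}. For $f\in\R^Z$, let $f_M$ agree with $f$ on $M$ and vanish elsewhere. After conditioning, $\Pr(e\in M)\le(1+O(\eta))/d$ for every $e$, so
\begin{equation}\label{gM}
\Ex\|g_M\|^2\le(1+O(\eta))\,\cE/d .
\end{equation}

\begin{claim}
Put $\cE^+=\cE+(1+4\eta)\|g_M\|^2$. Then $\cE^+\le 3k/2$, and there is a target $x^*$ of degree $d$ that equals $1$ on $M$ and has energy at most $\cE^+$.
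\end{claim}
\begin{proof}
Write $f\in R$ as $f=f^0+f^1$, where $f^0=B_Z^{\mathsf T}\varphi$ with $\varphi\in\cS$, and $f^1\in R_1$. As $M$ is a matching, \eqref{spec} gives $\|f^0_M\|^2\le2\|\varphi\|^2\le(5/d)\|f^0\|^2\le\eta\|f^0\|^2$. Also $\|f^1_M\|^2\le\ell(M)\|f^1\|^2\le\eta\|f^1\|^2$. Therefore $\|f_M\|^2\le2\eta\|f\|^2$. Taking $f=g$ shows that $\cE^+\le3k/2$.

It also follows that $\|f_M\|^2\le4\eta\|f-f_M\|^2$ for all $f\in R$. So $f-f_M\mapsto\langle f,g_M\rangle$ is a well-defined linear functional on $\{f-f_M:f\in R\}$, of norm at most $2\sqrt\eta\,\|g_M\|$. Represent it by a vector $c$ in that space. Then $c$ vanishes on $M$, $\|c\|^2\le4\eta\|g_M\|^2$, and $c-g_M$ is orthogonal to $R$. Hence $x^*=x+c-g_M$ is a target of degree $d$ that equals $1$ on $M$. Since $g\in R$, its energy is $\|g\|^2+\|c\|^2+\|g_M\|^2\le\cE^+$.
\end{proof}

Move towards $x^*$. By convexity the energy stays at most $\cE^+$. If the move is interrupted, output the resulting state. This outcome is irregular, and $\rho'\le68k$ by Lemma \ref{rank}.

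Otherwise transfer $M$ from $Z$ to $H$. As $M$ meets $\partial(X)$ exactly once for each $X\in\cL$, the vector $x^*-\chi^M$ is a target of degree $d-1$. Move towards it. If it is reached, delete $M$ and output the state. This outcome is regular.

Suppose instead that this move is interrupted at time $t$. The state then has degree $d-t$, and the copies in $M$ have weight $1-t$. By Theorem \ref{Edm}, some perfect matching meets $\partial(X)$ exactly once for every $X$ in the current family $\cL$. Add a set $M'$ of new copies of its edges to $H$, each with weight $t$. This gives a state of degree $d$. The graph $M\cup M'$ is a disjoint union of even cycles, possibly of length two. Orienting it from one side of a bipartition to the other shows that it is balanced. Apply Lemma \ref{round}, with $H_1=M\cup M'$ and with $H_0$ the original set $H$, and output the result. This outcome is irregular.

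This proves (i). A regular outcome has $\cE'\le\cE^+$. An irregular one has $\rho'-\rho\ge1$ and $\cE'\le\cE^++O(k(\rho'-\rho)/d)$. As $\cE^+\le3k/2$, in both cases
\[
d'\cE'\le(d-1)\cE^++O\big(k(\rho'-\rho)\big).
\]
By \eqref{gM}, $(d-1)\Ex\,\cE^+\le d\cE+O(\eta\cE)$, and (iii) follows.
\end{proof}

\section{Proofs of the main results}
We first iterate Lemma \ref{step}.

\begin{lemma}\label{descent}
Consider a reduced state of integer degree $D>d_0$ with $D\cE\le kd_0/8$ and $\|A(Z)/D-T\|\le1/60$. Let $z(e)$ be the number of copies of $e\in E(G)$ in $Z$. Then there are at most $D$ perfect matchings of $G$ and a $d_0$-feasible $y\in\R^{E(G)}$ such that $y(e)\ge z(e)/2$ for every edge $e$ in none of these matchings.
\end{lemma}
\begin{proof}
Apply Lemma \ref{step} repeatedly. We use the index $j$ for the state after $j$ steps and for the matching chosen from it. Write $D_j$ for its degree, and put $\eta_j=(k/D_j)^{1/3}$ and $P_j=A(Z_j)/D_j$. Stop at the first index $J$ for which
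\[
D_J=d_0,\qquad\text{or}\qquad D_J\cE_J>kd_0,\qquad\text{or}\qquad\|P_J-T\|>1/30 .
\]
The hypotheses of Lemma \ref{step} hold before that time. There are at most $K$ irregular steps, and at most one regular step starts from each degree. Hence $J\le D-d_0+K\le D$, and
\begin{equation}\label{sums}
\sum_{j<J}\frac{\eta_j}{D_j}=O(L^{-1/3}),\qquad\sum_{j<J}\frac1{D_j^2}=O(1/d_0).
\end{equation}

\begin{claim}
$\Pr(D_J\cE_J>kd_0)\le1/4$.
\end{claim}
\begin{proof}
For $j<J$ we have $\eta_j\cE_j\le kd_0\,\eta_j/D_j$. Summing Lemma \ref{step}(iii) over the steps and using \eqref{sums}, we obtain
\[
\Ex[D_J\cE_J]\le kd_0/8+O(L^{-1/3}kd_0)+O(k^2)\le kd_0/4 .
\]
Now apply Markov's inequality.
\end{proof}

\begin{claim}
$\Pr(\|P_J-T\|>1/30)\le1/4$.
\end{claim}
\begin{proof}
Let $\Ex_j$ denote expectation given the first $j$ steps. Put
\[
\xi_j=\frac{\Ex_jA(M_j)-A(M_j)}{D_j-1}\quad(j<J),\qquad \xi_j=0\quad(J\le j<D).
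\]
In a regular step, $P_{j+1}-P_j=(P_j-A(M_j))/(D_j-1)$. By Lemma \ref{step}(ii), this differs from $\xi_j$ by $O(\eta_j/D_j)$ in norm.

In an irregular step the degree is unchanged, and at most one copy at a given vertex $v$ leaves $Z$. The disjoint sets $Z_{j+1}\setminus Z_j$ and $H_{j+1}$ lie in the union of $H_j$ and two matchings. So the number of copies at $v$ that enter $Z$ is at most $\deg_{H_j}(v)-\deg_{H_{j+1}}(v)+2$. The sum of these numbers over all irregular steps is at most $4K$. Thus the total change of $P_j$ in irregular steps has norm $O(K/d_0)=O(1/L)$. The same bound holds for the sum of the corresponding $\xi_j$.

By \eqref{sums}, it follows that $\|P_J-P_0-\sum_j\xi_j\|=O(L^{-1/3})$. So the event in the claim implies $\|\sum_j\xi_j\|\ge1/100$. Apply Theorem \ref{Tro} with $b_j=2/(D_j-1)$ for $j<J$ and $b_j=0$ afterwards. By \eqref{sums}, the probability is at most $4n\exp(-\Omega(d_0))$. This is at most $1/4$, because $d_0\ge L\log n$.
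\end{proof}

By the two claims, some outcome has $D_J=d_0$. Take its matchings $M_0,\dots,M_{J-1}$, and let $y(e)$ be the total final weight of the copies of $e$. A copy leaves $Z$ only when it belongs to a chosen matching. So if $e$ is uncovered, its $z(e)$ initial copies are all in $Z_J$, and each has weight at least $1/2$.
\end{proof}

For a positive integer $m$, call $U\subseteq E(G)$ \emph{$m$-heavy} if some $2d_0$-feasible $y\in\R^{E(G)}$ satisfies $y\ge m$ on $U$.

\begin{lemma}\label{double}
If $U$ is $m$-heavy, then there are at most $1004d_0$ perfect matchings of $G$ such that the edges of $U$ that they leave uncovered form a $2m$-heavy set.
\end{lemma}
\begin{proof}
Using Theorem \ref{Edm}, take $1000d_0$ independent perfect matchings, each containing every edge of $G$ with probability $1/r$. Let $W$ be their disjoint union, as a set of copies. By Theorem \ref{Tro}, with probability at least $1-4n\exp(-\Omega(d_0))>0$ we have $\|A(W)-1000d_0T\|\le d_0$. Fix such a set $W$, and put $D=1004d_0$. Every set $W'\supseteq W$ of copies with maximum degree at most $1005d_0$ satisfies
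\begin{equation}\label{W}
\|A(W')-DT\|\le5d_0+d_0+4d_0\le D/60 .
\end{equation}

Let $y$ witness that $U$ is $m$-heavy. Form $Z$ from $W$ by adding $2\lfloor y(e)\rfloor$ copies of each edge $e$, and give all of $Z$ weight $1$. Let $H$ consist of two more copies of each $e$, both of weight $y(e)-\lfloor y(e)\rfloor$. With $\cL=F=\emptyset$, this is a state of degree $D$ and energy $0$. The set $Z$ has minimum degree at least $1000d_0$, so it is $D$-good by \eqref{W}. Orienting the two copies of each edge oppositely shows that $H$ is balanced.

Lemma \ref{round} gives a reduced state of degree $D$ with $Z'\supseteq Z$ and $D\cE'=O(k^2)\le kd_0/8$. By Lemma \ref{deg}, $Z'$ has maximum degree at most $1005d_0$, so \eqref{W} applies to it. Each edge of $U$ has at least $2m$ copies in $Z'$. Lemma \ref{descent} now gives at most $D$ perfect matchings and a $d_0$-feasible $y'$ that is at least $m$ on the uncovered edges of $U$. The vector $2y'$ shows that these edges form a $2m$-heavy set.
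\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
If $r>d_0$, apply Lemma \ref{descent} to the state of degree $r$ with $Z=E(G)$, $x=1$ and $H=\cL=F=\emptyset$. We obtain at most $r$ perfect matchings that leave a $1$-heavy set uncovered. If $r\le d_0$, the constant vector $2d_0/r$ shows that $E(G)$ itself is $1$-heavy.

Apply Lemma \ref{double} $s=\lceil\log_2\log n\rceil$ times. The set $U$ of edges still uncovered is then $m$-heavy for $m=2^s\ge\log n$. A $2d_0$-feasible vector has total weight $2d_0n$, so $|U|\le2d_0n$. By Theorem \ref{Edm}, some random perfect matching contains each edge of $U$ with probability at least $m/(2d_0)$. An edge of $U$ is missed by $2d_0$ independent samples with probability at most $\exp(-m)\le1/n$. Hence some $2d_0$ perfect matchings leave at most $2d_0$ edges of $U$ uncovered, and we cover these one at a time. Altogether,
\[
\tau(G)\le r+(1004s+4)Lk\le r+C\left(\frac{\mu n}{r}+\log n\right)\log\log n
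\]
for an absolute constant $C$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
If $r\ge C_\varepsilon\sqrt{n\log\log n}$, then $(n/r)\log\log n\le r/C_\varepsilon^2$ and $\log n\log\log n=O(r/C_\varepsilon)$. Apply Theorem \ref{main-1} with $\mu=1$, taking $C_\varepsilon$ large. For $\varepsilon=1/2$ we get $\tau(G)<2r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
To \emph{splice} two $r$-graphs, delete one vertex from each and join the two sets of $r$ dangling edges by a bijection. The result is an $r$-graph. Indeed, let $S$ be the odd set of vertices that come from one of them, and let $X$ be odd. After complementing $X$ if necessary, both $X\cap S$ and $X\cup S$ are odd. Each of them determines an odd cut in one of the two original graphs, so
\[
|\partial(X)|\ge|\partial(X\cap S)|+|\partial(X\cup S)|-|\partial(S)|\ge r .
\]

The Petersen graph has exactly six perfect matchings $N_0,\dots,N_5$. Each edge lies in exactly two of them, and any two share exactly one edge. Let $P$ be the $r$-graph obtained by adding $r-3$ parallel copies of each edge of $N_0$. Fix a vertex $p$, and let $f,f'$ be its two edges that were not multiplied. We may assume that $N_1,\dots,N_4$ are the matchings containing $f$ or $f'$. A cover of $P$ by perfect matchings must use at least three of these four, up to the choice of parallel edges, since otherwise the common edge of two of them is uncovered. So at least three members of any cover contain $f$ or $f'$.

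Take vertices $u,w,a_1,b_1,\dots,a_t,b_t$. Give $ua_i$ and $b_iw$ multiplicity $2$, give $a_ib_i$ multiplicity $r-2$, and give $uw$ multiplicity $r-2t$. This graph is bipartite and $r$-regular, so it is an $r$-graph. At each $a_i$, splice in a copy of $P$ at $p$, so that $f$ and $f'$ go to $u$. Call the inserted nine-vertex set $Q_i$ and the resulting $r$-graph $G_0$. It has $10t+2$ vertices.

Every edge of $\partial(Q_i)$ ends at $u$ or $b_i$. By parity, each perfect matching of $G_0$ therefore contains exactly one such edge, and so induces a perfect matching of the $i$th copy of $P$. Thus in any cover of $G_0$, at least three members match $u$ into $Q_i$ for each $i$, and at least $r-2t$ members match $u$ to $w$. Hence $\tau(G_0)\ge3t+(r-2t)=r+t$.

Finally, splice a copy of $K_{r,r}$ into every vertex of $G_0$. The result is a simple $r$-graph $G$ of order $(10t+2)(2r-1)$. Every perfect matching of $G$ contains exactly one edge leaving each inserted $K_{r,r-1}$, and so induces a perfect matching of $G_0$. Therefore $\tau(G)\ge\tau(G_0)\ge r+t$. Since $n=(5t+1)(2r-1)\le12tr$, the theorem follows.
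\end{proof}

\begin{remark}\label{rem:disjoint}
Any two of $N_1,\dots,N_4$, equal or not, share an edge outside $N_0$. So among pairwise disjoint perfect matchings of $G_0$, at most one matches $u$ into a given $Q_i$. Hence $G$ has at most $r-t$ pairwise disjoint perfect matchings. For $t=4$ and $r\ge8$, this gives simple $r$-graphs with $n<42r$ that do not have $r-3$ disjoint perfect matchings.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CFS} G. Chen, F. Folz and S. Shan, Sharp bounds for the Overfull Conjecture in graphs and multigraphs, arXiv:2611.32763 (2026).
\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus and A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, Mem. Amer. Math. Soc. 244 (2016).
\bibitem{Edm} J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, J. Res. Nat. Bur. Standards Sect. B 69 (1965) 125--130.
\bibitem{GRSZ} F. Grandoni, R. Ravi, M. Singh and R. Zenklusen, New approaches to multi-objective optimization, Math. Program. 146 (2014) 525--554.
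\bibitem{HR} C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, Proc. Amer. Math. Soc. 16 (1965) 665--670.
\bibitem{LLY} J. Lai, D. Li and W. Yan, Covering dense $r$-graphs by perfect matchings, arXiv:2611.24019 (2026).
\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi, Discrepancy of set-systems and matrices, European J. Combin. 7 (1986) 151--160.
\bibitem{Maz} G. Mazzuoccolo, An upper bound for the excessive index of an $r$-graph, J. Graph Theory 73 (2013) 377--385.
\bibitem{Mer} G. H. J. Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, J. Combin. Theory Ser. B 14 (1973) 55--60.
\bibitem{Riz} R. Rizzi, Indecomposable $r$-graphs and some other counterexamples, J. Graph Theory 32 (1999) 1--15.
\bibitem{Sey} P. D. Seymour, On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte, Proc. London Math. Soc. 38 (1979) 423--460.
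\bibitem{SS} D. A. Spielman and N. Srivastava, Graph sparsification by effective resistances, SIAM J. Comput. 40 (2011) 1913--1926.
\bibitem{Tro} J. A. Tropp, Freedman's inequality for matrix martingales, Electron. Commun. Probab. 16 (2011) 262--270.
\bibitem{Vaz} V. V. Vazirani, An extension of the Birkhoff--von Neumann theorem to non-bipartite graphs, arXiv:2010.05984 (2020).
\end{thebibliography}
\end{document}
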